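\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\osc{\operatorname{osc}}
\let\epsilon=\varepsilon
\let\phi=\varphi
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{claim}{Claim}
\newtheorem*{thmH}{Theorem~\ref{thm:hilbert}}
\newtheorem*{thmT}{Theorem~\ref{thm:thompson}}
\newtheorem*{thmS}{Theorem~\ref{thm:sharp}}

\title[Hilbert and Thompson geometries]
{Hilbert and Thompson geometries quasi-isometric to normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walsh showed that a Hilbert or Thompson geometry can be isometric to a Banach
space only if its cone consists of the positive continuous functions on a
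compact space. We prove that, up to completion, the same holds for
quasi-isometries of distortion below an absolute constant, namely
$1.366\ldots$ for the Hilbert metric and $1.521\ldots$ for the Thompson metric.
For Hilbert geometries of finite dimension, and more generally for spaces not
containing $c_0$, we find the optimal constant. It is $\sqrt2$.
\end{abstract}
\maketitle

\section{Introduction}

The Hilbert geometry of a simplex is isometric to a normed
space~\cite{nussbaum,delaharpe}, and Foertsch and Karlsson~\cite{fk} showed
that no other finite-dimensional Hilbert geometry is. Lemmens and
Roelands~\cite{lr} did the same for the Thompson metric. Walsh~\cite{walsh}
then removed the restriction on the dimension. He proved that if either
geometry on a cone is isometric to a Banach space, then the cone is linearly
isomorphic to the cone $C^+(K)$ of strictly positive continuous functions on a
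compact Hausdorff space $K$.

Here we show that it suffices to know the large distances, and to know them
only up to a fixed factor.

Let $(V,\overline C,u)$ be an order unit space, that is, a real vector space
$V\neq0$ ordered by an Archimedean cone $\overline C$ with an order unit $u$.
Let $C$ be the interior of $\overline C$ for the order unit norm. For
$x,y\in C$, put $M(x,y):=\inf\{\lambda>0\mid x\le\lambda y\}$ and
\begin{align*}
d_H(x,y)&:=\log M(x,y)+\log M(y,x),\\
d_T(x,y)&:=\max\big(\log M(x,y),\log M(y,x)\big).
\end{align*}
The \emph{Hilbert geometry} of $V$ is the set of rays of $C$ with the metric
$d_H$, and its \emph{Thompson geometry} is $(C,d_T)$.

We say that a metric space $(Y,d)$ is \emph{quasi-isometric to a normed space
$X$ with distortion $D\ge1$} if there are a map $\Phi\colon Y\to X$ and a
constant $k\ge0$ such that
\begin{align}
\label{eqn:qi}
\|\Phi(x)-\Phi(y)\|-k\le d(x,y)\le D\|\Phi(x)-\Phi(y)\|+k,
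\qquad\text{for all $x,y\in Y$},
\end{align}
and every point of $X$ is within distance $k$ of $\Phi(Y)$. Since the norm can
be rescaled, $D$ is the product of the two multiplicative constants in the
usual definition. The constant $k$ is arbitrary, and $\Phi$ need not be
continuous.

\begin{thmH}
If the Hilbert geometry of $V$ is quasi-isometric to a normed space with
distortion $D<(1+\sqrt3)/2$, then the completion of $V$ is isomorphic, as an
order unit space, to $C(K)$ for some compact Hausdorff space $K$.
\end{thmH}

\begin{thmT}
The same conclusion holds if the Thompson geometry of $V$ is quasi-isometric to
a normed space with a distortion $D$ satisfying $D^3-D<2$, in particular if
$D\le3/2$.
\end{thmT}

When the geometry is complete, so is $V$, and the conclusion says that $C$ is
linearly isomorphic to $C^+(K)$. The two theorems of~\cite{walsh} are therefore
the case $D=1$, $k=0$. Conversely, if the completion of $V$ is $C(K)$, then the
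logarithm identifies each geometry with a dense subset of a Banach space. So
the least distortion between such a geometry and a normed space is either $1$
or bounded away from $1$, uniformly in the dimension.

For a class of spaces that includes all those of finite dimension, we
determine the exact threshold for the Hilbert metric.

\begin{thmS}
Suppose that the completion of $V$ contains no isomorphic copy of $c_0$. If the
Hilbert geometry of $V$ is quasi-isometric to a normed space with distortion
$D<\sqrt2$, then it is the geometry of a finite-dimensional simplex. The
constant $\sqrt2$ is best possible.
\end{thmS}

We do not find the optimal constants in Theorems~\ref{thm:hilbert}
and~\ref{thm:thompson}. The cone over a square shows that they lie,
respectively, between $1.366$ and $1.415$, and between $1.521$ and $1.829$.

If the distortion is unrestricted, the picture is different. In finite
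dimension, a Hilbert geometry is quasi-isometric to a normed space exactly when
its domain is a polytope, by results of Colbois and Verovic~\cite{cv},
Bernig~\cite{bernig}, and Vernicos~\cite{vernicos}. See~\cite{lr} for the
Thompson metric. Recent work in infinite dimension, such as~\cite{rt,kr},
concerns exact isometries. The results closest to ours in spirit are the
theorem of Amir~\cite{amir} and Cambern~\cite{cambern}, that $C(K)$ determines
$K$ up to isomorphisms of distortion less than $2$, and its coarse versions due
to G\'orak~\cite{gorak} and to Galego and Porto da Silva~\cite{gp}. There, both
spaces are assumed to be spaces of all continuous functions, and the extension
of the linear theorem to spaces of affine functions~\cite{cc} needs geometric
hypotheses on the state spaces.

The proofs in~\cite{walsh} compare horofunction boundaries, which
quasi-isometries do not in general preserve. Instead, we show that a space
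other than $C(K)$ contains certain finite configurations at arbitrarily large
scales, and we move these by the translations and reflections of the normed
space. We take from~\cite{walsh} the use of point reflections, of addition in
the cone as an approximate maximum, and of the lattice Stone--Weierstrass
theorem. Testing a map against narrow peak functions is a standard device in
theorems of Amir--Cambern type. In our setting, the existence of such functions
has to be deduced from the metric hypothesis.

Section~\ref{sec:prelim} fixes the notation, and the configurations are
constructed in section~\ref{sec:nonlattice}. We obtain the peak functions in
section~\ref{sec:peaks}, and work out the example of the square in
section~\ref{sec:square}. Theorem~\ref{thm:thompson} is proved in
section~\ref{sec:thompson}, and Theorems~\ref{thm:sharp}
and~\ref{thm:hilbert} in section~\ref{sec:hilbert}.

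\section{Preliminaries}
\label{sec:prelim}

\subsection{Representation by functions}

A \emph{state} of $V$ is a positive linear functional taking the value $1$ at
$u$. The states form a weak* compact convex set, whose extreme points are the
\emph{pure} states. Let $K$ be the weak* closure of the set of pure states. By
Kadison's representation theorem and the Krein--Milman theorem, evaluation is
an isometric order embedding of $V$ into $C(K)$ taking $u$ to the constant $1$;
see~\cite[Chapter~II, \S1]{alfsen}. We identify $V$ with its image, and denote
its closure by $A$. Thus $A$ is the completion of $V$. It separates the points
of $K$, and has the same states as $V$.

We write $\vee$ and $\wedge$ for the pointwise maximum and minimum in $C(K)$,
and $\osc f:=\max f-\min f$. The elements of $C$ are the strictly positive
functions in $V$, and
\begin{align*}
d_H(x,y)=\osc\log(x/y),\qquad d_T(x,y)=\|\log(x/y)\|_\infty .
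\end{align*}
Each geometry of $V$ is therefore dense in the corresponding geometry of $A$.
If it is complete, then $V$ contains every strictly positive element of $A$,
and so $V=A$. In any case, a map satisfying~(\ref{eqn:qi}) extends from a dense
subset to the whole space, with the same $D$ and a larger $k$.

So, from now on, we assume that $V=A$. Our task is to prove that $A=C(K)$.

\subsection{Quasi-isometries}

Suppose that $\Phi$ is a quasi-isometry as in~(\ref{eqn:qi}) from one of the
two geometries to $X$. In the Hilbert case, we regard $\Phi$ as a map on $C$
that is constant on rays. After a translation, we have $\Phi(1)=0$. Write
\begin{align*}
\hat x:=\Phi(x)\qquad\text{and}\qquad |x|:=\|\hat x\|,
\qquad\text{for $x\in C$}.
\end{align*}

Our arguments involve a large parameter $R$. The notation $s\lesssim t$ means
that $s\le t+O(1)$, where the \emph{additive} error is bounded independently
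of $R$. When it is applied to functions on $K$, the bound is uniform on $K$.
For instance, $|x|\lesssim d(x,1)\lesssim D|x|$.

For $\xi,\xi'\in X$, we write $\xi\approx\xi'$ if $\|\xi-\xi'\|\le k$. Given
any $\xi\in X$, there is an $x\in C$ with $\hat x\approx\xi$. We call $x'\in C$
a \emph{reflection} of $x$ if $\hat x'\approx-\hat x$.

\section{Cones that are not lattices}
\label{sec:nonlattice}

This section uses only convexity. For $f,g\in A$, we write $f<g$ if $g-f\in C$.
We begin with a standard duality formula.

\begin{lemma}
\label{lem:duality}
Let $\rho$ be a state, and let $f_1,\dots,f_n\in A$. There are positive
functionals $\phi_1,\dots,\phi_n$ with sum $\rho$ such that
\begin{align*}
\sup\{\rho(z)\mid z\in A,\ z<f_i\text{ for all $i$}\}=\sum_i\phi_i(f_i).
\end{align*}
If $\rho$ is pure, then this number is $\min_i\rho(f_i)$.
\end{lemma}

\begin{proof}
The supremum defines a finite, superadditive, positively homogeneous function
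$P$ on $A^n$. By the Hahn--Banach theorem, there is a linear functional
$(g_i)\mapsto\sum_i\phi_i(g_i)$ that dominates $P$ and agrees with it at
$(f_i)$. Each $\phi_i$ is positive, because $P\ge0$ on tuples of non-negative
functions. Since $P(g,\dots,g)=\rho(g)$ for all $g\in A$, we have
$\sum_i\phi_i=\rho$.

If $\rho$ is pure, then each $\phi_i$ is a multiple of $\rho$, and so the
supremum is at least $\min_i\rho(f_i)$. The reverse inequality is clear.
\end{proof}

Part~\ref{item:T} of the next proposition will be used for the Thompson metric,
and part~\ref{item:H} for the Hilbert metric. The two cases in the proof
reflect the classical fact that $A=C(K)$ exactly when the states form a Choquet
simplex with closed extreme boundary~\cite{alfsen}.

\begin{proposition}
\label{prop:configuration}
Suppose that $A\neq C(K)$. Then there are a constant $L\ge1$ and positive
functionals $\phi_1$ and $\phi_2$, whose sum $\rho$ is a state, with the
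following property. For each $\eta\in(0,1/4)$, there exist $a_1,a_2\in A$
satisfying
\begin{align*}
0\le a_i\le L\qquad\text{and}\qquad\phi_i(a_i)\le\eta,
\qquad\text{for $i=1,2$},
\end{align*}
such that, for every $w\in C$,
\begin{enumerate}
\item
\label{item:T}
there are an element $b\in A$ and a state $\psi$ with
\begin{align*}
0\le b\le L,\quad a_1+b\ge1,\quad a_2+b\ge1,\quad
\psi(b)\le2\eta,\quad\psi(w)\le2\rho(w);
\end{align*}
\item
\label{item:H}
if $d_H(w,1)\le\log(1/\eta)$, then there are $p,q\in K$ with
\begin{align*}
a_1(p)\ge1/2,\qquad a_1(q)\le4\eta,\qquad w(q)\le Lw(p).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
We will arrange that $\phi_1(1)\ge1/2$ and $L\ge12$. Then the function
$a_1/\eta+w/\rho(w)$, at which $\phi_1$ is at most $2$, has minimum at most
$4$. This gives a point $q\in K$ with $a_1(q)\le4\eta$ and $w(q)\le4\rho(w)$.
To prove~\ref{item:H}, it will therefore be enough to find $p\in K$ such that
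\begin{align}
\label{eqn:find_p}
a_1(p)\ge1/2\qquad\text{and}\qquad\rho(w)\le3w(p).
\end{align}

Say that $A$ has \emph{interpolation} if, whenever $f_i<g_j$ for all
$i,j\in\{1,2\}$, there is some $z\in A$ with $f_i<z<g_j$ for all $i$ and $j$.

\medskip
\emph{Case 1: $A$ does not have interpolation.}
Let $f_i$ and $g_j$ be a counterexample, scaled so that $g_j-f_i\ge1$. The
infimum of the real numbers $t$ for which the inequalities $f_i\le z\le g_j+t$
have a common solution $z\in A$ is non-negative. Add this infimum to $g_1$ and
$g_2$. We still have $g_j-f_i\ge1$, and there is still no $z$ with $f_i<z<g_j$.
But now, for every $\eta>0$, there is a $z$ with $f_i\le z\le g_j+\eta$.

The affine subspace $\{(z-f_1,z-f_2,g_1-z,g_2-z)\mid z\in A\}$ of $A^4$ does
not meet the open convex cone $C^4$. Separating the two, we obtain positive
functionals $\phi_1,\phi_2,\psi_1,\psi_2$, not all zero, such that
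\begin{align*}
\sum_i\phi_i(z-f_i)+\sum_j\psi_j(g_j-z)\le0,\qquad\text{for all $z\in A$}.
\end{align*}
This forces $\phi_1+\phi_2=\psi_1+\psi_2$. Normalise so that this common sum
$\rho$ is a state, and relabel so that $\phi_1(1)\ge1/2$ and $\psi_1(1)\ge1/2$.

Given $\eta$, choose $z$ with $f_i\le z\le g_j+\eta$, and put $a_i:=z-f_i$ and
$b_j:=g_j+\eta-z$. These functions are non-negative, and
\begin{align}
\label{eqn:slack}
1\le a_i+b_j\le L,\qquad\sum_i\phi_i(a_i)+\sum_j\psi_j(b_j)\le\eta,
\end{align}
with $L$ independent of $\eta$. So~\ref{item:T} holds with $b:=b_1$ and
$\psi:=\psi_1/\psi_1(1)$.

For~\ref{item:H}, scale $w$ so that $\eta\le w\le1$. Outside the compact set
$E:=\{a_1\ge1/2\}$, both $b_1$ and $b_2$ exceed $1/2$. Hence $E$ is non-empty,
by~(\ref{eqn:slack}). If $p$ maximises $w$ over $E$, then $w\le w(p)+2b_j$ on
$K$, for $j=1,2$. Applying $\psi_j$ and adding, we get
$\rho(w)\le w(p)+2\eta\le3w(p)$. This proves~(\ref{eqn:find_p}).

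\medskip
\emph{Case 2: $A$ has interpolation.}
By induction on $n$, the set of strict lower bounds of any $f_1,\dots,f_n\in A$
is then directed upwards. Given $f_1$ and $f_2$, denote this set by $Z$. If its
pointwise supremum equals $f_1\wedge f_2$ on all of $K$, then Dini's theorem
shows that $f_1\wedge f_2\in A$. This cannot happen for every pair, since $A$
would then be a closed sublattice of $C(K)$ containing the constants and
separating points, and so equal to $C(K)$ by the Stone--Weierstrass theorem.
After scaling, we therefore have $f_1,f_2\in A$ and $p\in K$ such that
\begin{align*}
s:=\sup_{z\in Z}z(p)\le\min\big(f_1(p),f_2(p)\big)-2.
\end{align*}
Let $\rho:=p$. Lemma~\ref{lem:duality} gives $\phi_1+\phi_2=\rho$ with
$s=\phi_1(f_1)+\phi_2(f_2)$. Relabel so that $\phi_1(1)\ge1/2$.

Fix $z_0\in Z$. Given $\eta$, choose $z\in Z$ with $z\ge z_0$ and
$z(p)\ge s-\eta$, and put $a_i:=f_i-z$. Then $0<a_i\le f_i-z_0\le L$, with $L$
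independent of $\eta$. Also,
\begin{align*}
\phi_1(a_1)+\phi_2(a_2)=s-z(p)\le\eta
\qquad\text{and}\qquad a_i(p)\ge2.
\end{align*}
In particular,~(\ref{eqn:find_p}) holds.

For~\ref{item:T}, take a pure state $\psi$ so close to $p$ that $\psi(a_i)>1$
for $i=1,2$ and $\psi(w)\le2\rho(w)$. By Lemma~\ref{lem:duality}, the three
functions $a_1$, $a_2$, and $1$ have a strict lower bound $y$ with
$\psi(y)>1-\eta$. Since $0$ is another strict lower bound, directedness allows
us to take $y\ge0$. Now $b:=1-y$ has the required properties.
\end{proof}

\section{Peak functions}
\label{sec:peaks}

Throughout this section, $\Phi$ is a quasi-isometry of distortion $D$ from the
Hilbert geometry of $A$ to a normed space.

\begin{lemma}
\label{lem:reflection}
Let $x,y\in C$, and suppose that $\osc\log(x\vee y)\le N$ or
$\osc\log(x\wedge y)\le N$. If $x'$ is a reflection of $x$, then
\begin{align*}
d_H(x',y)\lesssim D^2\max(|x|,|y|),
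\end{align*}
where the additive error depends only on $N$, $D$, and $k$.
\end{lemma}

\begin{proof}
Choose $w\in C$ with $\hat w\approx\hat x+\hat y$. By~(\ref{eqn:qi}), we have
$d_H(w,x)\lesssim D|y|$ and $d_H(w,y)\lesssim D|x|$. For any $f,g\in C(K)$,
both $\osc(f\vee g)$ and $\osc(f\wedge g)$ are at most $\max(\osc f,\osc g)$.
Taking $f:=\log(x/w)$ and $g:=\log(y/w)$, we get
\begin{align*}
d_H(w,1)=\osc\log w\le N+\max\big(d_H(w,x),d_H(w,y)\big)
   \lesssim D\max(|x|,|y|).
\end{align*}
Finally, $d_H(x',y)\lesssim D\|\hat x+\hat y\|\lesssim D|w|\lesssim Dd_H(w,1)$.
\end{proof}

When $D^2<2$, this estimate forces the reflection of a function with a deep
trough to lie almost below every bounded non-negative function that is large on
the trough.

\begin{lemma}
\label{lem:minorant}
Assume that $D<\sqrt2$. Let $a\in A$ be non-zero with $\min a=0$, and let
$N\ge1$ and $\epsilon\in(0,1)$. Then there is some $v\in C$ with $\max v=1$ such
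that $v\le f+\epsilon$ for every $f\in A$ satisfying
\begin{align}
\label{eqn:admissible}
0\le f\le N\qquad\text{and}\qquad f+Na\ge2.
\end{align}
\end{lemma}

\begin{proof}
For $t>0$, let $x:=a+e^{-t}$ and $R:=|x|$. As $t$ tends to infinity, so does
$d_H(x,1)$, and hence so does $R$. Let $v$ be a reflection of $x$, scaled to
have maximum $1$. Since $d_H(v,1)\gtrsim|v|\gtrsim R$, we have
$\log\min v\lesssim-R$.

Suppose that $f$ satisfies~(\ref{eqn:admissible}) and that
$\lambda:=\max(v-f)>\epsilon$. Define
\begin{align*}
y:=f-v+\lambda+e^{-R}.
\end{align*}
Then $e^{-R}\le y\le N+2$, and so $y\in C$ and $|y|\lesssim R$. Moreover,
$y+Nx\ge1$, and so $x\vee y$ lies between two positive constants.
Lemma~\ref{lem:reflection} gives $d_H(v,y)\lesssim D^2R$.

At a point where $v-f=\lambda$, we have $v/y\ge\epsilon e^R$. At a point where
$v$ is minimal, we have $y\ge\epsilon/2$ once $t$ is large, and hence
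$\log(v/y)\lesssim-R$. Thus $d_H(v,y)\gtrsim2R$. None of the errors depends on
$f$ or $t$. Since $D^2<2$, no such $f$ exists when $t$ is large enough.
\end{proof}

\begin{proposition}
\label{prop:peaks}
Assume that $D<\sqrt2$. For every non-empty open set $U\subset K$ and every
$\epsilon\in(0,1)$, there is some $v\in C$ such that $\max v=1$ and
$v\le\epsilon$ outside $U$.
\end{proposition}

\begin{proof}
We may assume that $U\neq K$. The set $U$ contains a pure state $q$, which by
Milman's theorem is not in the closed convex hull of $K\setminus U$. So some
$g\in A$ satisfies $g(q)<\min_{K\setminus U}g$. A large multiple $a$ of
$g-\min g$ has minimum $0$ and exceeds $2$ outside $U$. Let $v$ be given by
Lemma~\ref{lem:minorant} for the data $(a,4,\epsilon/5)$.

Suppose that $v>\epsilon$ at some point outside $U$. Then
$U_1:=\{a>2\}\cap\{v>\epsilon\}$ is a non-empty proper open subset of $K$. As
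before, there is some $a_1\in A$ that has minimum $0$ and exceeds $2$ outside
$U_1$. The functions $a$ and $2v/\epsilon$ are non-negative and exceed $2$ on
$U_1$. So both satisfy~(\ref{eqn:admissible}) with respect to $a_1$, for a large
enough $N$. A second application of the lemma gives $v_1\in C$ with
\begin{align*}
\max v_1=1,\qquad v_1\le a+\tfrac12,\qquad v_1\le 2v/\epsilon+\tfrac12.
\end{align*}
The function $f:=4(1-v_1)$ satisfies $0\le f\le4$ and $f+4a\ge2$, and therefore
$v\le f+\epsilon/5$. At a point where $v_1=1$, we get both $v\le\epsilon/5$ and
$v\ge\epsilon/4$, which is absurd.
\end{proof}

\section{The cone over a square}
\label{sec:square}

Consider the three-dimensional cone
\begin{align*}
Q:=\{x\in(0,\infty)^4\mid x_1+x_2=x_3+x_4\},
\end{align*}
with order unit $u:=(1,1,1,1)$. Its closure has four extreme rays, and so $Q$
is not of the form $C^+(K)$. We map it to a normed space one cell at a time, as
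in~\cite{vernicos}, and keep track of the constants.

\begin{proposition}
\label{prop:square}
The Hilbert geometry on $Q$ is quasi-isometric to the Euclidean plane with
distortion $\sqrt2$. The Thompson geometry on $Q$ is quasi-isometric to a
normed space with distortion $2\sqrt2-1$.
\end{proposition}

\begin{proof}
Let $T:=\{y\in\R^4\mid y_1\vee y_2=y_3\vee y_4\}$. A point of either of the
sets $\log Q$ and $T$ can be moved into the other by adding a number of modulus
at most $\log2$ to its last two coordinates. We may therefore replace the
Hilbert geometry by $(T/\R u,\osc)$, and the Thompson geometry by
$(T,\|\cdot\|_\infty)$.

Let $v_0,\dots,v_7$, indexed modulo $8$, be the vectors equal to $-1$ on the
sets
\begin{align*}
\{1\},\ \{1,3\},\ \{3\},\ \{2,3\},\ \{2\},\ \{2,4\},\ \{4\},\ \{1,4\},
\end{align*}
respectively, and to $1$ elsewhere. Then $T$ is a fan with eight cells, each
consisting of the vectors
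\begin{align*}
y=tu+\alpha v_i+\beta v_j,\qquad\text{with $t\in\R$ and $\alpha,\beta\ge0$},
\end{align*}
for some even $i$ and some $j=i\pm1$. For arbitrary real $t$, $\alpha$, and
$\beta$, the values taken by the coordinates of $y$ are
\begin{align}
\label{eqn:entries}
t+\alpha+\beta,\qquad t+\alpha-\beta,\qquad t-\alpha-\beta.
\end{align}

Let $\zeta:=e^{\pi\sqrt{-1}/4}$ and $h:=\sqrt2-1$. On each cell, define
\begin{align*}
\omega(y):=\alpha\zeta^i+\beta\zeta^j
\qquad\text{and}\qquad s(y):=t+h(\alpha-\beta).
\end{align*}
These formulae agree where cells meet, and give bijections
$\omega\colon T/\R u\to\CC$ and $(\omega,s)\colon T\to\CC\times\R$.

It is enough to compare norms on the linear span of each cell. Indeed, a
segment in the target splits into finitely many pieces, each in the image of a
cell. In the other direction, $T$ is closed under $\vee$ and under adding
constants, and so any $y,y'\in T$ are joined in $T$ by a piecewise linear
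geodesic. For $\osc$, one takes $\tau\mapsto y\vee(y'+\tau)$, with $\tau$
running from $\min(y-y')$ to $\max(y-y')$. For the supremum norm, one takes
$\tau\mapsto(y-\tau)\vee(y'-\ell+\tau)$, with $\tau$ running from $0$ to
$\ell:=\|y-y'\|_\infty$.

By~(\ref{eqn:entries}), we have $\osc y=2\max(|\alpha|,|\beta|,|\alpha+\beta|)$.
The first statement now follows from the elementary inequalities
\begin{align*}
|\alpha+\beta\zeta^{\pm1}|\le\max(|\alpha|,|\beta|,|\alpha+\beta|)
   \le\sqrt2\,|\alpha+\beta\zeta^{\pm1}|.
\end{align*}

For the second, let $\xi$ be the real-linear functional on $\CC$ whose values
at $\zeta^0,\dots,\zeta^7$ are
\begin{align*}
1-h,\ \ 1+h,\ \ 1+h,\ \ 1-h,\ \ h-1,\ \ -1-h,\ \ -1-h,\ \ h-1.
\end{align*}
Give $\CC\times\R$ the norm $N(\omega,s):=|s|+\max_m\xi(\zeta^m\omega)$. The
numbers in~(\ref{eqn:entries}) are equal to
\begin{align*}
s+(1-h)\alpha+(1+h)\beta,\quad s+(1-h)\alpha+(h-1)\beta,\quad
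s-(1+h)\alpha+(h-1)\beta.
\end{align*}
Each pair of coefficients occurs consecutively, in both orders, in the cyclic
list of values of $\xi$. Hence $\|y\|_\infty\le N(\omega,s)$. The unit ball of
the supremum norm in the span of the cell has vertices $\pm u$, $\pm v_i$,
$\pm v_j$, and $\pm(u-v_i+v_j)$. At their images, $N$ takes the values $1$,
$1+2h$, $1+2h$, and $3-4h$. The largest of these is $1+2h=2\sqrt2-1$, and so
$N(\omega,s)\le(2\sqrt2-1)\|y\|_\infty$. It remains only to rescale $N$.
\end{proof}

\section{Thompson geometries quasi-isometric to normed spaces}
\label{sec:thompson}

The idea is that three suitably chosen points of $C$ have essentially one
circumcentre. We translate them using the normed space, and then find two
centres that are far apart.

\begin{theorem}
\label{thm:thompson}
If the Thompson geometry of $V$ is quasi-isometric to a normed space with a
distortion $D$ satisfying $D^3-D<2$, then the completion of $V$ is isomorphic,
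as an order unit space, to $C(K)$ for some compact Hausdorff space $K$.
\end{theorem}

\begin{proof}
Suppose that $A\neq C(K)$. Let $R$ be large, and apply
Proposition~\ref{prop:configuration} with $\eta:=e^{-2R}$. Put
\begin{align*}
x:=e^Ra_1+e^{-R}\qquad\text{and}\qquad y_1:=e^Ra_2+e^{-R}.
\end{align*}
Then $\phi_1(x)$ and $\phi_2(y_1)$ are at most $2e^{-R}$. Choose $y_1'\in C$
with $\hat y_1'\approx\hat y_1+\hat x$, and let $b$ and $\psi$ be given by
part~\ref{item:T} of the proposition for $w:=y_1'$. Put
\begin{align*}
y_2:=e^Rb+e^{-R}\qquad\text{and}\qquad y_3:=e^{-R},
\end{align*}
and choose $y_j'\in C$ with $\hat y_j'\approx\hat y_j+\hat x$, for $j=2,3$.

The functions $x$, $y_1$, $y_2$, and $y_3$ lie between $e^{-R}$ and $(L+1)e^R$,
and so $|x|\lesssim R$ and $|y_j|\lesssim R$. It follows that
\begin{align}
\label{eqn:translated}
d_T(y_j',y_j)\lesssim DR\qquad\text{and}\qquad d_T(y_j',x)\lesssim DR,
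\qquad\text{for $j=1,2,3$}.
\end{align}

Any positive functional $\phi$ satisfies $\phi(f)\le e^{d_T(f,g)}\phi(g)$, for
$f,g\in C$. Since $\psi(y_2)$ and $\psi(y_3)$ are at most $3e^{-R}$, we obtain
\begin{align}
\label{eqn:psi_small}
\log\psi(y_j')\lesssim(D-1)R,
\end{align}
for $j=2,3$. This also holds for $j=1$, because
\begin{align*}
\psi(y_1')\le2\phi_1(y_1')+2\phi_2(y_1')
   \le2e^{d_T(y_1',x)}\phi_1(x)+2e^{d_T(y_1',y_1)}\phi_2(y_1).
\end{align*}

Now consider
\begin{align*}
z':=e^{-DR}(y_1'+y_2'+y_3').
\end{align*}
By~(\ref{eqn:translated}), we have $d_T(y_i',y_j')\lesssim2DR$, and hence
$d_T(z',y_j')\lesssim DR$, for each $j$. By~(\ref{eqn:psi_small}), we have
$\log\psi(z')\lesssim-R$. On the other hand, $a_1+b\ge1$ gives
$\psi(x)\ge(1-2\eta)e^R$. Therefore,
\begin{align}
\label{eqn:far}
d_T(z',x)\gtrsim2R.
\end{align}

Next we translate back. Choose $z\in C$ with $\hat z\approx\hat z'-\hat x$. Then
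$\|\hat z-\hat y_j\|\lesssim\|\hat z'-\hat y_j'\|\lesssim DR$, and so
$d_T(z,y_j)\lesssim D^2R$, for each $j$. The case $j=3$ gives
$\log z\lesssim(D^2-1)R$. Since $y_1+y_2\ge e^R$, the cases $j=1,2$ give
$\log z\gtrsim-(D^2-1)R$. Thus $|z|\lesssim d_T(z,1)\lesssim(D^2-1)R$, and
\begin{align*}
d_T(z',x)\lesssim D\|\hat z'-\hat x\|\lesssim D|z|\lesssim D(D^2-1)R.
\end{align*}
Comparing with~(\ref{eqn:far}) and letting $R$ tend to infinity, we find that
$D^3-D\ge2$, contrary to the hypothesis.
\end{proof}

\section{Hilbert geometries quasi-isometric to normed spaces}
\label{sec:hilbert}

We first prove the sharp result, for which the peak functions alone are enough.

\begin{theorem}
\label{thm:sharp}
Suppose that the completion of $V$ contains no isomorphic copy of $c_0$. If the
Hilbert geometry of $V$ is quasi-isometric to a normed space with distortion
$D<\sqrt2$, then it is the geometry of a finite-dimensional simplex. The
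constant $\sqrt2$ is best possible.
\end{theorem}

\begin{proof}
Let $U_1,U_2,\dots$ be a finite or infinite sequence of disjoint non-empty open
subsets of $K$. By Proposition~\ref{prop:peaks}, there are $v_n\in C$ with
maximum $1$ such that $v_n\le2^{-n-1}$ outside $U_n$. For every finitely
supported real sequence $(t_n)$, we have
\begin{align*}
\frac12\max_n|t_n|\le\Big\|\sum_nt_nv_n\Big\|_\infty\le\frac32\max_n|t_n|.
\end{align*}
An infinite Hausdorff space contains infinitely many disjoint non-empty open
sets. Since $A$ does not contain $c_0$, the space $K$ must be finite. Taking
the $U_n$ to be its points, we see that $\dim A\ge\#K$, and so $A=C(K)$.

Proposition~\ref{prop:square} shows that the conclusion fails for $D=\sqrt2$.
\end{proof}

In general, peak functions are not enough. For example, the space of
$f\in C[0,1]$ with $\int_0^{1/2}f=\int_{1/2}^1f$ satisfies the conclusion of
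Proposition~\ref{prop:peaks}. We therefore combine them with
Proposition~\ref{prop:configuration} and the convexity of the norm.

\begin{theorem}
\label{thm:hilbert}
If the Hilbert geometry of $V$ is quasi-isometric to a normed space with
distortion $D<(1+\sqrt3)/2$, then the completion of $V$ is isomorphic, as an
order unit space, to $C(K)$ for some compact Hausdorff space $K$.
\end{theorem}

\begin{proof}
Note that $D<\sqrt2$, so that $r:=D^2-1$ lies in $[0,1)$.

Suppose that $A\neq C(K)$. Let $R$ be large, and apply
Proposition~\ref{prop:configuration} with $\eta:=e^{-2R}$. Put $x:=a_1+e^{-R}$.
Then $e^{-R}\le x\le L+1$, and so $|x|\lesssim R$. Let $x'$ be a reflection of
$x$. We have $d_H(x',1)\lesssim DR$, and hence $d_H(x',1)\le2R$ when $R$ is
large. So part~\ref{item:H} of the proposition applies to $w:=x'$. After scaling
$x'$, we obtain points $p,q\in K$ with
\begin{align*}
x(p)>1/2,\qquad x(q)<2e^{-R},\qquad x'(p)=1,\qquad x'(q)\le L.
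\end{align*}
These points lie, respectively, in the disjoint open sets
\begin{align*}
U:=\{x>1/2\}\cap\{x'>1/2\}
\qquad\text{and}\qquad
U':=\{x<2e^{-R}\}\cap\{x'<2L\}.
\end{align*}
By Proposition~\ref{prop:peaks}, there are $v,v'\in C$, each with maximum $1$,
such that $v\le e^{-2R}$ outside $U$ and $v'\le e^{-2R}$ outside $U'$.

We will use the following two bounds on $x'$, which are proved afterwards.

\begin{claim}
\label{claim:lower}
We have $\log x'\gtrsim-rR$ on $K$.
\end{claim}

\begin{claim}
\label{claim:upper}
We have $\log x'\lesssim rR$ on $K$.
\end{claim}

Define
\begin{align*}
z:=e^{-rR}x+e^{-(1+r)R}x'+v.
\end{align*}
Each of the three terms is bounded above by a constant multiple of $x\wedge x'$,
the constant being independent of $R$. For the first term, this follows from
$x\le L+1$ and Claim~\ref{claim:lower}. For the second, it follows from
Claim~\ref{claim:upper} and $x\ge e^{-R}$. As for the third, we have
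$v\le2(x\wedge x')$ on $U$, while outside $U$ we use $v\le e^{-2R}$, together
with $x\ge e^{-R}$ and Claim~\ref{claim:lower}. Since $z$ dominates each of its
terms, we deduce that
\begin{align*}
d_H(z,x)\lesssim rR\qquad\text{and}\qquad d_H(z,x')\lesssim(1+r)R.
\end{align*}
Using $\hat x'\approx-\hat x$, we get
\begin{align*}
2|z|\lesssim\|\hat z-\hat x\|+\|\hat z-\hat x'\|\lesssim(1+2r)R,
\end{align*}
and so $d_H(z,1)\lesssim D(r+1/2)R$.

However, $\max z\ge1$, whereas $z(q)\le(L+3)e^{-(1+r)R}$ because $q\notin U$.
Hence $d_H(z,1)\gtrsim(1+r)R$. Letting $R$ tend to infinity gives
$D^2\le D(D^2-1/2)$. This is equivalent to $D\ge(1+\sqrt3)/2$, contrary to the
hypothesis.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:lower}]
Let $y:=1-v+e^{-R}$. Then $e^{-R}\le y\le2$, and so $|y|\lesssim R$. We have
$x>1/2$ on $U$ and $y>1/2$ outside $U$, and therefore $1/2\le x\vee y\le L+1$.
Lemma~\ref{lem:reflection} gives $d_H(x',y)\lesssim D^2R$.

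A point where $v=1$ lies in $U$, and there $x'/y\ge e^R/2$. Consequently,
$\log(x'/y)\gtrsim R-D^2R=-rR$ on all of $K$. This proves the claim outside
$U$, where $y>1/2$. On $U$, it holds because $x'>1/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:upper}]
Let $y:=v'+e^{-R}$. Again $e^{-R}\le y\le2$ and $|y|\lesssim R$. This time,
$x<2e^{-R}$ on $U'$ and $y\le2e^{-R}$ outside $U'$, and therefore
$e^{-R}\le x\wedge y\le2e^{-R}$. Lemma~\ref{lem:reflection} gives
$d_H(x',y)\lesssim D^2R$.

A point where $v'=1$ lies in $U'$, and there $x'/y\le2L$. Consequently,
$\log(x'/y)\lesssim D^2R$ on all of $K$. This proves the claim outside $U'$,
where $y\le2e^{-R}$. On $U'$, it holds because $x'<2L$.
\end{proof}

\begin{questions}
Does Theorem~\ref{thm:hilbert} hold for all $D<\sqrt2$? By
Theorem~\ref{thm:sharp} and Proposition~\ref{prop:peaks}, a complete
counterexample would contain $c_0$ and have a peak function for every non-empty
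open subset of $K$. What is the optimal constant in
Theorem~\ref{thm:thompson}?
\end{questions}

\end{document}
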